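\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\cT{\mathcal T}
\newcommand\cP{\mathcal P}
\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\ku{\operatorname{Ku}}
\newcommand\GL{\widetilde{\mathrm{GL}}{}^+_2(\R)}

\title[Uniqueness of Serre-invariant stability conditions]
{A short proof of the uniqueness of Serre-invariant stability conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

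\begin{abstract}
We give a short, self-contained proof of the criterion of Feyzbakhsh and
Pertusi for the Serre-invariant stability conditions on a fractional
Calabi--Yau category to form at most one orbit. In dimension less than $2$,
one of their three hypotheses is not needed. By a separate argument, we show
that this orbit, when it exists, contains every numerical stability
condition. This determines the stability manifold of the Kuznetsov component
of a cubic threefold.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Kuznetsov component of a smooth complex cubic threefold $X$ is the
subcategory
\[
\ku(X)=\langle\cO_X,\cO_X(1)\rangle^{\perp}\subset \mathrm D^{\mathrm b}(X).
\]
Stability conditions on it were constructed in \cite{BMMS} from a conic
fibration, and in \cite{BLMS} by tilting sheaves on $X$. Feyzbakhsh and
Pertusi \cite{FP} showed that the two constructions agree up to the action of
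the universal cover $\GL$ of $\mathrm{GL}_2^+(\R)$. They deduced this from a
general uniqueness theorem for stability conditions whose orbit is preserved
by the Serre functor. The purpose of this paper is to prove that theorem more
simply.

\subsection{Main results}
Let $\cT$ be a triangulated category of finite type over a field, with Serre
functor $S$. The hypotheses (C1)--(C3) of \cite{FP} are stated in
Section~\ref{sec-serre}. Briefly, (C1) asks that $S^r\cong[k]$ with $0<k/r<2$
or $(r,k)=(2,4)$, (C2) asks that the Euler form be negative definite of rank
$2$, and (C3) asks for certain objects with few self-extensions.

\begin{Thm}[Theorem~\ref{thm-main}]\label{intro-main}
Assume {\rm(C1)} and {\rm(C2)}. If $(r,k)=(2,4)$, assume also {\rm(C3)}. Then
any two Serre-invariant numerical stability conditions on $\cT$ lie in the
same $\GL$-orbit.
\end{Thm}

This is \cite[Theorem 1.1]{FP}, except that (C3) is assumed there for $k/r<2$
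as well. Our proof uses only the basic formalism of stability conditions. It
has three steps.
\begin{enumerate}[(1)]
\item We find two objects that are semistable for both stability conditions,
and use them to make the central charges equal.
\item The sign of one Euler characteristic in each direction shows that an
object which is semistable for both has the same phase for both.
\item An object which is semistable for only one of the two, with $\hom^1$
minimal among such objects, would then have two different Harder--Narasimhan
filtrations.
\end{enumerate}

Step (2) needs only one of the stability conditions to be Serre invariant.
With further work, which plays no role in Theorem~\ref{intro-main}, the same
is true of the conclusion.

\begin{Thm}[Theorem~\ref{thm-all} and Corollary~\ref{cor-cubic}]
\label{intro-all}
In the setting of Theorem~\ref{intro-main}, the orbit of a Serre-invariant
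stability condition contains every numerical stability condition on $\cT$. In
particular, the numerical stability conditions on the Kuznetsov component of
a cubic threefold form a single $\GL$-orbit.
\end{Thm}

This answers the question in \cite[Remark 5.8]{FP}. The answer was
conjectured by Fan, Liu and Ma \cite{FLM}.

\subsection{Related works and motivation}
The closest earlier work is \cite[Section 3]{FP}, which builds on \cite{PY}
and whose strategy is attributed there to Bayer. From it we keep the
normalisation by two objects, the use of the Euler form to control shifts,
and induction on $\hom^1$ through the weak Mukai lemma. For Kuznetsov
components of Fano threefolds, uniqueness was proved independently in
\cite{JLLZ}. Mukai's inequality was applied to stability conditions earlier
in \cite{HMS,Huy,BB}. The pair $(Q,SQ[-1])$ with $\hom^1(Q,Q)$ minimal, which
lets us drop (C3), also appears in work of Sung \cite{Sung}.

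The main simplification is in the statement proved by induction. In
\cite{FP}, the induction tracks stability, semistability and phases together.
It has a separate base case and three further cases, and it descends to
Jordan--H\"older factors. The weak Mukai lemma does not apply directly to
these, so strictly semistable objects need their own analysis
\cite[Proposition 3.4(e) and Lemma 3.5]{FP}. We settle the phases beforehand
and then compare only Harder--Narasimhan filtrations, to which the lemma
always applies. The induction becomes a single paragraph with no cases. Strict
semistability has to be ruled out only for the two objects of (C3), and one
maximal subobject does this.

It was known that the Serre-invariant orbit on $\ku(X)$ is a connected
component of the stability manifold \cite{FLM,LLPZ}. We know of no earlier
proof that it is the only component. Our proof of Theorem~\ref{intro-all} is
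modelled on Macr\`i's treatment of curves \cite{Mac}, with
Lemma~\ref{lem-cut} in place of \cite[Lemma 7.2]{GKR}. It uses a
representative of the orbit on which $S$ acts by a rotation, that is, one of
Gepner type in the sense of Toda \cite{Toda}. See \cite{LLPZ} for cubic
threefolds, and \cite{ALT} for Gepner-type and Serre-invariant stability
conditions on hypersurface categories in general.

\subsection{Plan of the paper}
Section~\ref{sec-review} fixes notation and proves two elementary lemmas.
The proof of Theorem~\ref{intro-main} is completed in
Section~\ref{sec-serre}. Sections~\ref{sec-all} and~\ref{sec-cubic} concern
Theorem~\ref{intro-all} only.

\section{Bridgeland stability conditions}\label{sec-review}

\subsection{Review on stability conditions}
Throughout, $\cT$ is a triangulated category, linear over a field, in which
all the spaces $\bigoplus_n\Hom(A,B[n])$ are finite-dimensional. It has a
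Serre functor $S$, so $\Hom(A,B)\cong\Hom(B,SA)^*$. On the numerical
Grothendieck group $\cN(\cT)$, the Euler form therefore satisfies
\begin{equation}\label{eq-serre}
\chi(v,w)=\chi(w,Sv).
\end{equation}
We write $h(E)=\dim\Hom(E,E[1])$.

All stability conditions $\sigma=(Z,\cP)$ are numerical and have the support
property. We use the following standard facts; see \cite{Bri}. Each
$\cP(\phi)$ is an abelian category of finite length. Its non-zero objects are
the semistable objects of phase $\phi$, and they satisfy
$Z(E)\in\R_{>0}e^{i\pi\phi}$. Its simple objects are the stable ones. Every
$E\ne0$ has a unique Harder--Narasimhan (HN) filtration, with semistable
factors of strictly decreasing phases, from $\phi^+(E)$ down to $\phi^-(E)$.
We have $\Hom(A,B)=0$ if $\phi^-(A)>\phi^+(B)$, and a non-zero map between
non-isomorphic stable objects strictly increases the phase.

An element $\tilde g\in\GL$ consists of a matrix $M\in\mathrm{GL}^+_2(\R)$
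and an increasing bijection $g$ of $\R$ such that $g(\phi+1)=g(\phi)+1$ and
$Me^{i\pi\phi}\in\R_{>0}e^{i\pi g(\phi)}$. It acts by
$\sigma\cdot\tilde g=(M^{-1}Z,\cP\circ g)$. This commutes with the action
$S\cdot\sigma=(Z\circ S^{-1},S\cP)$ of the Serre functor.

\begin{Def}
A \emph{frame} for $\sigma$ is a pair $(F_1,F_2)$ of $\sigma$-semistable
objects with
\[
\phi_\sigma(F_1)<\phi_\sigma(F_2)<\phi_\sigma(F_1)+1.
\]
Two stability conditions are \emph{aligned} if they have the same central
charge and a common frame on which their phases agree.
\end{Def}

\begin{Lem}\label{lem-align}
Suppose that $\cN(\cT)$ has rank $2$ and that $\sigma$ and $\tau$ have a
common frame. Then $Z_\sigma\colon\cN(\cT)_\R\to\C$ is an isomorphism, and
some $\tau\cdot\tilde g$ is aligned with $\sigma$.
\end{Lem}

\begin{proof}
Both central charges send the frame to a positively oriented real basis of
$\C$. So both are isomorphisms, and $M=Z_\tau Z_\sigma^{-1}$ has positive
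determinant. Choose its lift $g$ with $g(\phi_\sigma(F_1))=\phi_\tau(F_1)$.
Then $g(\phi_\sigma(F_2))$ and $\phi_\tau(F_2)$ are congruent modulo $2$ and
lie in $(\phi_\tau(F_1),\phi_\tau(F_1)+1)$, so they are equal.
\end{proof}

\subsection{The weak Mukai lemma}
We include a proof of this well-known inequality (compare
\cite[Lemma 2.5]{BB}).

\begin{Lem}\label{lem-mukai}
Let $A\xrightarrow{u}E\xrightarrow{p}B\to A[1]$ be an exact triangle with
$\Hom(A,B)=0$ and $\Hom(B,A[2])=0$. Then $h(A)+h(B)\le h(E)$.
\end{Lem}

\begin{proof}
Let $V$ be the space of triples of maps $a\colon A\to A[1]$,
$e\colon E\to E[1]$, $b\colon B\to B[1]$ with $e\circ u=u[1]\circ a$ and
$p[1]\circ e=b\circ p$. Since $\Hom(B,A[2])=0$, any $a$ and $b$ commute with
the connecting maps, so they extend to a morphism of triangles. Hence
$\dim V\ge h(A)+h(B)$. If $e=0$, then $a$ factors through a map $A\to B$ and
$b$ factors through a map $A[1]\to B[1]$, so $a=0$ and $b=0$. Hence
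$\dim V\le h(E)$.
\end{proof}

\section{Serre-invariant stability conditions}\label{sec-serre}

\begin{Def}
We call $\sigma$ \emph{Serre invariant} if $S\cdot\sigma$ lies in the
$\GL$-orbit of $\sigma$.
\end{Def}

This property depends only on the orbit. If
$S\cdot\sigma=\sigma\cdot(M,g)$, then
\begin{equation}\label{eq-inv}
S\cP(\phi)=\cP(g(\phi))\qquad\text{and}\qquad Z\circ S=M\circ Z.
\end{equation}
In particular, $S$ preserves semistability and stability. The hypotheses of
\cite{FP} are as follows.
\begin{enumerate}[label=(\textbf{C\arabic*})]
\item $S^r\cong[k]$ for positive integers $r,k$ with $k<2r$ or $(r,k)=(2,4)$.
\item $\cN(\cT)$ has rank $2$, and
$\ell:=\max\{\chi(v,v):0\ne v\in\cN(\cT)\}$ is negative.
\item Some object $Q$ satisfies
\begin{equation}\label{eq-small}
1-\ell\le h(Q)<2(1-\ell).
\end{equation}
If $(r,k)=(2,4)$, there are two such objects $Q_1,Q_2$ with
$Q_1\not\cong Q_2$, $Q_1\not\cong Q_2[1]$, $\Hom(Q_2,Q_1)\ne0$ and
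$\Hom(Q_1,Q_2[1])\ne0$.
\end{enumerate}
In this section and the next we assume (C1) and (C2), and we assume (C3) only
when $(r,k)=(2,4)$.

\begin{Thm}\label{thm-main}
If $\sigma_1$ and $\sigma_2$ are Serre-invariant stability conditions on
$\cT$, then $\sigma_1\in\sigma_2\cdot\GL$.
\end{Thm}

We begin with three direct consequences of Serre invariance. Versions of them
appear in \cite{PY,FP}.

\begin{Prop}\label{prop-basic}
Let $\sigma$ be Serre invariant.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $E$ is semistable, then $\phi(SE)\le\phi(E)+2$, with equality if and
only if $k=2r$. Consequently, for semistable $A$ and $B$,
\begin{equation}\label{eq-range}
\Hom(A,B)\ne0\quad\Longrightarrow\quad 0\le\phi(B)-\phi(A)\le2.
\end{equation}
\item If $E$ is semistable, then $h(E)\ge1-\chi(E,E)\ge1-\ell$.
\item If $E\ne0$ has HN factors $E_1,\dots,E_n$, then
$h(E)\ge\sum_j h(E_j)\ge n(1-\ell)$. In particular, $h(E_j)<h(E)$ for all $j$
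if $n\ge2$.
\end{enumerate}
\end{Prop}

\begin{proof}
(a) Put $f=g-2$ and $\phi=\phi(E)$. As $f$ is strictly increasing, the
successive differences of $\phi,f(\phi),f^2(\phi),\dots$ all have the same
sign. By (C1), $f^r(\phi)-\phi=k-2r$. So $f(\phi)-\phi$ has the sign of
$k-2r$. Now \eqref{eq-range} follows from $\Hom(A,B)\cong\Hom(B,SA)^*$.

(b) By \eqref{eq-range}, only the degrees $0,1,2$ contribute to $\chi(E,E)$,
so $\chi(E,E)\ge1-h(E)$. Also $[E]\ne0$, because $Z(E)\ne0$.

(c) Let $E_1\to E\to B$ be the first step of the filtration. Then
$\Hom(E_1,B)=0$, and $\Hom(B,E_1[2])=0$ by \eqref{eq-range}. Apply
Lemma~\ref{lem-mukai}, induction on $n$, and (b).
\end{proof}

\begin{Lem}\label{lem-frame}
There is a pair of objects which is a frame for every Serre-invariant
stability condition $\sigma$.
\end{Lem}

\begin{proof}
If $Sv=-v$, then \eqref{eq-serre} gives $\chi(v,v)=-\chi(v,v)$. So by (C2),
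\begin{equation}\label{eq-eigen}
Sv=-v\quad\Longrightarrow\quad v=0.
\end{equation}

\emph{Case $k<2r$.} Choose $Q\ne0$ with $h(Q)$ minimal. It is semistable by
Proposition~\ref{prop-basic}(c). Let $G$ be a stable factor of $Q$. The
stable objects $G$ and $SG[-1]$ are not isomorphic, by \eqref{eq-eigen}, and
$\Hom(G,SG[-1])\cong\Hom(G,G[1])^*\ne0$. Together with
Proposition~\ref{prop-basic}(a), this gives
\[
\phi(Q)=\phi(G)<\phi(SG[-1])=\phi(SQ[-1])<\phi(Q)+1.
\]
Thus $(Q,SQ[-1])$ is a frame.

\emph{Case $(r,k)=(2,4)$.} It suffices to show that an object $Q$ satisfying
\eqref{eq-small} is stable, since (C3) then makes $(Q_2,Q_1)$ a frame. By
Proposition~\ref{prop-basic}(c), $Q$ lies in some $\cP(\phi)$. The involution
$\iota=S[-2]$ preserves $\cP(\phi)$ by Proposition~\ref{prop-basic}(a). It
also fixes every class $v$, by \eqref{eq-eigen} applied to $v-Sv$.

Let $v$ be the class of a stable subobject of $Q$ in $\cP(\phi)$. Let
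$A\subset Q$ be maximal with the property that all its stable factors have
class $v$, and put $B=Q/A$. Then $\iota A$ has the same property. The image
of a non-zero map from $A$ or $\iota A$ to $B$ would let us enlarge $A$.
Hence
\[
\Hom(A,B)=0\qquad\text{and}\qquad\Hom(B,A[2])\cong\Hom(\iota A,B)^*=0.
\]
If $B\ne0$, Lemma~\ref{lem-mukai} gives $h(Q)\ge2(1-\ell)$, contrary to
\eqref{eq-small}. So $[Q]=nv$, where $n$ is the length of $Q$.
Proposition~\ref{prop-basic}(b) now gives $1-n^2\ell\le h(Q)<2-2\ell$. As
$\ell\le-1$, we get $n=1$.
\end{proof}

\begin{Lem}\label{lem-phase}
Let $\sigma$ be Serre invariant, and let $\tau$ be any stability condition
aligned with $\sigma$. If $E$ is semistable for both, then
$\phi_\tau(E)=\phi_\sigma(E)$.
\end{Lem}

\begin{proof}
The difference $\delta=\phi_\tau(E)-\phi_\sigma(E)$ is an even integer, and
it does not change when $E$ is shifted. The frame spans $\cN(\cT)_\R$ and
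$\chi(E,E)\ne0$, so $\chi(F,E)\ne0$ for some member $F$ of the frame. Some
term of the alternating sum $\chi(F,E)$ has the sign of the total. After
shifting $E$, we may therefore assume
\[
\Hom(F,E)\ne0\qquad\text{and}\qquad\chi(F,E)>0.
\]
Then $\phi_\tau(E)\ge\phi_\tau(F)=\phi_\sigma(F)$, and
$\phi_\sigma(E)\le\phi_\sigma(F)+2$ by \eqref{eq-range}. The last inequality
is strict: otherwise $[E]$ would be a positive multiple of $[F]$, as $Z$ is
injective, and $\chi(F,E)$ would be negative. Thus $\delta>-2$.

In the same way, for a suitable $F$ and a suitable shift of $E$, we have
$\Hom(E,F)\ne0$ and $\chi(E,F)>0$. This gives
$\phi_\tau(E)\le\phi_\sigma(F)<\phi_\sigma(E)+2$, so $\delta<2$. Hence
$\delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Lemmas~\ref{lem-frame} and~\ref{lem-align}, we may assume that $\sigma_1$
and $\sigma_2$ are aligned. By Lemma~\ref{lem-phase}, it remains to show that
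they have the same semistable objects. Suppose not. Among the objects which
are semistable for exactly one of them, choose $E$ with $h(E)$ minimal; say
$E$ is $\sigma_1$-semistable. Its HN factors for $\sigma_2$ have smaller $h$,
by Proposition~\ref{prop-basic}(c). So they are $\sigma_1$-semistable, and by
Lemma~\ref{lem-phase} they have the same phases for $\sigma_1$ as for
$\sigma_2$. They therefore form an HN filtration of $E$ for $\sigma_1$ with
at least two factors, a contradiction.
\end{proof}

\begin{Rem}\label{rem-relax}
The proof also covers the variant of (C3) in \cite[Lemma 3.7]{FP}. There, the
conditions on $Q_2[1]$ are imposed instead on $Q_2'[1]$, where $Q_2'$
satisfies \eqref{eq-small}, $[Q_2']=[Q_2]$ and $\Hom(Q_2',Q_2[3])=0$. All
three objects are stable, so
\[
\phi(Q_2)<\phi(Q_1)<\phi(Q_2')+1\le\phi(Q_2)+4,
\]
where the last inequality uses \eqref{eq-range} twice. Thus
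$\phi(Q_2')=\phi(Q_2)+2j$ with $j\in\{0,1\}$. Since $\chi(Q_2',Q_2)<0$,
\eqref{eq-range} gives $\Hom(Q_2',Q_2[2j+1])\ne0$. So $j=0$, and $(Q_2,Q_1)$
is again a frame.
\end{Rem}

\section{Arbitrary stability conditions}\label{sec-all}

In this section we remove the invariance assumption on one of the two
stability conditions.

\begin{Thm}\label{thm-all}
If $\sigma$ is a Serre-invariant stability condition on $\cT$, then every
stability condition $\tau$ on $\cT$ lies in $\sigma\cdot\GL$.
\end{Thm}

Unless $\tau$ is mentioned, semistability, phases and HN factors refer to
$\sigma=(Z,\cP)$. By (C2), the integral quadratic form $-\chi(v,v)$ is
positive definite. By Lemmas~\ref{lem-frame} and~\ref{lem-align}, $Z$ is an
isomorphism over $\R$. So we may move $\sigma$ in its orbit to arrange
\[
|Z(v)|^2=-\chi(v,v).
\]
Since $S$ preserves $\chi$, the matrix $M$ in \eqref{eq-inv} is now a
rotation. Hence $g(\phi)=\phi+d$, where $d=k/r$ by (C1). We have $1<d\le2$,
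because $(Q,SQ[-1])$ is a frame when $k<2r$. Polarisation and
\eqref{eq-serre} give
$\chi(v,w+Sw)=-2\operatorname{Re}\big(\overline{Z(v)}Z(w)\big)$. As
$Z(w+Sw)=(1+e^{i\pi d})Z(w)$, it follows that for semistable $A$ and $B$
with $t=\phi(B)-\phi(A)$,
\begin{equation}\label{eq-cos}
\chi(A,B)=|Z(A)|\,|Z(B)|\,\frac{\cos\big(\pi(t-d/2)\big)}{-\cos(\pi d/2)}.
\end{equation}
This is positive for $\frac12<t\le1$. For such $t$, the only even degree
allowed by \eqref{eq-range} is $0$. Therefore
\begin{equation}\label{eq-hom}
\tfrac12<\phi(B)-\phi(A)\le1\quad\Longrightarrow\quad\Hom(A,B)\ne0.
\end{equation}
We first extend this to objects which are not semistable.

\begin{Lem}\label{lem-hom}
Let $A,B\ne0$, and put $a=\phi^-(A)$ and $b=\phi^+(B)$. Suppose that $A$ has
an HN factor with phase in $[b-1,b-\frac12)$, or that $B$ has one with phase
in $(a+\frac12,a+1]$. Then $\Hom(A,B)\ne0$.
\end{Lem}

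\begin{proof}
We treat the first case; the second follows by reversing all arrows. Let
$B_1\to B\to B'$ be the first step of the HN filtration of $B$. Let
$A'\to A\to A''$ separate the factors of $A$ of phase $\ge b-1$ from those of
phase $<b-1$. The last factor $F$ of $A'$ has phase in $[b-1,b-\frac12)$, so
\eqref{eq-hom} gives a non-zero map $F\to B_1$.

The composite $A'\to F\to B_1$ is non-zero, because the cone of $A'\to F$ has
phases $>b$. It remains non-zero in $\Hom(A',B)$, because $B'[-1]$ has phases
$<b-1$. Finally, $A'\to B_1$ extends to $A$, because $\Hom(A''[-1],B_1)=0$ by
\eqref{eq-range}. The resulting map $A\to B_1\to B$ is non-zero on $A'$.
\end{proof}

A \emph{cut} of $E$ is an exact triangle $A\to E\to B$ with $A,B\ne0$ and
$\Hom(A,B)=0$.

\begin{Lem}\label{lem-cut}
Let $A\to E\to B$ be a cut of a semistable object $E$ of phase $\theta$. Then
\[
\phi^+(A)\le\theta\le\phi^-(B)\qquad\text{and}\qquad
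\phi^+(B)-\phi^-(A)\le\tfrac12.
\]
Moreover, if $G_1,\dots,G_n$ are all the HN factors of $A$ and of $B$, then
\begin{equation}\label{eq-norm}
\textstyle\sum_j|Z(G_j)|^2\le|Z(E)|^2,
\end{equation}
with equality only if the $Z(G_j)$ are pairwise orthogonal.
\end{Lem}

\begin{proof}
Put $a=\phi^-(A)$ and $b=\phi^+(B)$. The triangles $E\to B\to A[1]$ and
$B[-1]\to A\to E$ give
\[
b\le\max\{\theta,\phi^+(A)+1\},\qquad\phi^+(A)\le\max\{\theta,b-1\}.
\]
If $b>\theta+\frac12$, these put $\phi^+(A)$ in $[b-1,b-\frac12)$, contrary
to Lemma~\ref{lem-hom}. So $b\le\theta+\frac12$, and then
$\phi^+(A)\le\theta$. Dually, $a\ge\theta-\frac12$ and $\phi^-(B)\ge\theta$.
Thus $b-a\le1$, and Lemma~\ref{lem-hom} improves this to $b-a\le\frac12$. The
vectors $Z(G_j)$ therefore have pairwise non-negative inner products. Their
sum is $Z(E)$, which proves the last assertion.
\end{proof}

\begin{Lem}\label{lem-frame-all}
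Every stability condition $\tau$ has a common frame with $\sigma$.
\end{Lem}

\begin{proof}
A non-zero object with no cut is $\tau$-semistable. Its $\tau$-stable factors
are all isomorphic: otherwise, take a $\tau$-stable subobject $G$ of the same
phase; a maximal subobject with all stable factors isomorphic to $G$ gives a
cut. If there is a non-zero map between two such objects of the same
$\tau$-phase, they share a stable factor, so their classes are proportional.
Hence, for objects $A,B$ with no cut and with linearly independent classes,
\begin{equation}\label{eq-strict}
\Hom(A,B)\ne0\quad\Longrightarrow\quad\phi_\tau(A)<\phi_\tau(B).
\end{equation}
By \eqref{eq-norm}, an object minimising $|Z|$ among semistable objects has
no cut.

\emph{Case $k<2r$.} Let $R$ be such an object, and put $R_n=S^nR[-n]$. No
$R_n$ has a cut. Each $(R_n,R_{n+1})$ is a frame for $\sigma$, and
$\Hom(R_n,R_{n+1})\cong\Hom(R_n,R_n[1])^*\ne0$. By \eqref{eq-strict},
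\[
\phi_\tau(R_0)<\phi_\tau(R_1)<\dots<\phi_\tau(R_r)=\phi_\tau(R_0)+k-r.
\]
As $k-r<r$, one of these steps is less than $1$. It gives a common frame.

\emph{Case $(r,k)=(2,4)$.} If neither $Q_1$ nor $Q_2$ has a cut, then
$(Q_2,Q_1)$ is a common frame by \eqref{eq-strict}. Otherwise let
$A\to Q_j\to B$ be a cut. By Proposition~\ref{prop-basic}(b) and
\eqref{eq-small}, $|Z(Q_j)|^2\le-2\ell$, while every non-zero class has
$|Z|^2\ge-\ell$. So \eqref{eq-norm} is an equality with two terms. That is,
$A$ and $B$ are semistable with $|Z|^2=-\ell$, and $\phi(B)=\phi(A)+\frac12$.
In particular, $(A,B)$ is a frame for $\sigma$, and none of $A$, $B$,
$\iota A$ has a cut.

Since $Q_j$ is stable, $\Hom(B,A[1])\ne0$. By \eqref{eq-cos} we have
$\chi(B,A)=0$, and by \eqref{eq-range} only the degrees $1$ and $2$
contribute. So $\Hom(\iota A,B)\cong\Hom(B,A[2])^*\ne0$. Similarly,
$\chi(A,\iota A)<0$ gives $\Hom(A,\iota A[1])\ne0$, so
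$\phi_\tau(\iota A)-\phi_\tau(A)\ge-1$. This difference is an even integer,
since $[\iota A]=[A]$. Using \eqref{eq-strict}, we conclude that
\[
\phi_\tau(A)\le\phi_\tau(\iota A)<\phi_\tau(B)<\phi_\tau(A)+1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-all}]
By Lemmas~\ref{lem-frame-all} and~\ref{lem-align}, we may assume that $\tau$
is aligned with $\sigma$. Suppose that some semistable object $E$ is not
$\tau$-semistable, and choose it with the integer $|Z(E)|^2$ minimal. The
first step of its HN filtration for $\tau$ is a cut $A\to E\to B$ with
$\phi_\tau(A)>\phi^+_\tau(B)$. By \eqref{eq-norm} and minimality, the HN
factors of $A$ and $B$ for $\sigma$ are $\tau$-semistable. By
Lemma~\ref{lem-phase}, their phases are unchanged. Then Lemma~\ref{lem-cut}
gives $\phi_\tau(A)\le\phi_\sigma(E)\le\phi_\tau^-(B)$, a contradiction.

By Lemma~\ref{lem-phase} again, $\cP_\sigma(\phi)\subset\cP_\tau(\phi)$ for
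all $\phi$. So every HN filtration for $\sigma$ is one for $\tau$, and
$\sigma=\tau$.
\end{proof}

\begin{Rem}\label{rem-relax-all}
Theorem~\ref{thm-all} also holds under the hypothesis of
Remark~\ref{rem-relax}. If one of $Q_1,Q_2,Q_2'$ has a cut, the proof is
unchanged. If none does, then $\Hom(Q_2',Q_2[1])\ne0$ and $[Q_2']=[Q_2]$ give
$\phi_\tau(Q_2')\le\phi_\tau(Q_2)$. So $(Q_2,Q_1)$ is a common frame by
\eqref{eq-strict}.
\end{Rem}

\section{Kuznetsov component of cubic threefolds}\label{sec-cubic}

\begin{Cor}\label{cor-cubic}
Let $X$ be a smooth complex cubic threefold. Then $\GL$ acts freely and
transitively on the numerical stability conditions on $\ku(X)$, and all of
them are Serre invariant.
\end{Cor}

\begin{proof}
We have $S^3\cong[5]$ by \cite[Section 4]{Kuz}. By
\cite[Proposition 2.7]{BMMS}, the lattice $\cN(\ku(X))$ has rank $2$, and
$\chi(v,v)=-(x^2+xy+y^2)$ in suitable coordinates. So (C1) and (C2) hold with
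$k<2r$. The stability conditions of \cite[Theorem 6.8]{BLMS} are Serre
invariant by \cite[Corollary 5.5]{PY}, so Theorem~\ref{thm-all} applies. The
action is free: an element fixing $\sigma$ has $M=\mathrm{id}$, because $Z$
is an isomorphism over $\R$, and it fixes the phase of a semistable object.
\end{proof}

\begin{Rem}
The conjecture in \cite{FLM} also concerns quartic double solids and
Gushel--Mukai threefolds. Their Kuznetsov components carry Serre-invariant
stability conditions \cite{PY,PR}. They satisfy (C1)--(C3), with (C3) in the
form of Remark~\ref{rem-relax} in the second case; see
\cite[Remarks 3.8 and 4.4]{FP} and \cite[Corollary 4.5]{PR}. So
Theorem~\ref{thm-all} and Remark~\ref{rem-relax-all} give the same conclusion
for them.
\end{Rem}

\end{document}
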